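\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\calU}{\mathcal{U}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\minnorm}{\textsf{MinNorm}}
\newcommand{\LB}{\textsf{LogBgt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Minimum Norm Optimization via Next Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the equivalence, due to Chen, Li, Rabani and Zhang (ICALP 2025), between minimizing a symmetric monotone norm over a family of feasible sets and finding a feasible set that obeys logarithmically many doubling budgets. They show that exceeding the budgets by a factor $c$ yields a $(4c+\epsilon)$-approximation for the norm, and that a $c$-approximation for the norm yields a solution within a factor $47c^2$ of the budgets.

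We give a short, self-contained proof. It treats the budgets as bins and the value classes of an optimal solution as items, and applies the two-bin argument for Next Fit. The two bounds improve to $(3+\epsilon)c$ and $\min\{8c^2,O(c\log 2c)\}$. We also give a direct proof of their constant factor approximation for interval cover, which is the longest argument in their paper. The factor drops from $396+\epsilon$ to $6+\epsilon$.
\end{abstract}

\section{Introduction}

A combinatorial problem usually comes with a min-sum version and a min-max version. Symmetric monotone norms contain both objectives, as well as the $\ell_p$, top-$\ell$ and ordered norms between them. Chakrabarty and Swamy \cite{CS19} gave the first approximation algorithms for this whole class, for load balancing and clustering. Chen, Li, Rabani and Zhang \cite{CLRZ25} then considered arbitrary set systems, in the following form.

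\begin{definition}[Norm Minimization (\minnorm)]
An instance consists of a ground set $\calU$ of size $n$, a family $\calF$ of \emph{feasible} subsets, values $v_e\ge 0$ for $e\in\calU$, and a symmetric monotone norm $f$ on $\R^{\calU}$. Write $\bv[S]$ for the vector that equals $\bv$ on $S$ and vanishes elsewhere. The task is to minimize $f(\bv[S])$ over $S\in\calF$.
\end{definition}

The main theorem of \cite{CLRZ25}, their Theorem~4.1, removes the norm from this problem.\footnote{Statement numbers refer to the arXiv version of \cite{CLRZ25}.} It shows that \minnorm\ is equivalent, up to constants, to a problem \LB\ in which the elements are divided into $\lceil\log n\rceil$ groups and at most $2^i$ elements may be taken from group $i$. Their algorithms for covering, path and matching problems all go through this equivalence.

Their proof estimates the value of the optimum at each of the ranks $1,2,4,\dots$. It imports a lemma of \cite{CS19} to list these threshold vectors, expands a threshold vector to $n$ dimensions, and compares the expansion first with the optimum and then with the output. We work with counts instead. After rounding there are $O(\log n)$ distinct values, and the elements of each value form one item, to be packed into bins of sizes $2,4,8,\dots$. The packing produced by Next Fit compares the output with the optimum directly, so neither the threshold vectors nor the three lemmas about them are needed.

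\subsubsection*{Our Contributions}

\begin{enumerate}
\item (Theorem~\ref{thm:main}) We prove the equivalence from the definition of a norm, citing no other result. The reduction to \LB\ loses a factor $(3+\epsilon)c$, and in particular at most $4c$, also when $c$ grows with $n$. The new step is Lemma~\ref{lem:nextfit}. For the converse we use the same kind of norm as \cite{CLRZ25}. A shorter calculation replaces $47c^2$ by $8c^2$, and changing an exponent makes the bound nearly linear.

\item (Theorem~\ref{thm:interval}) For interval cover, Theorem~6.5 of \cite{CLRZ25} passes through locally disjoint, laminar and tree instances before it enumerates and rounds. We stay on the line and use two lemmas. The resulting algorithm exceeds the budgets by a factor $2+\epsilon$ instead of $99$.
\end{enumerate}

\section{Related Work}

\noindent{\bf General Symmetric Norm Optimization:}
The closest earlier work is \cite{CLRZ25}, which traces its reduction to \cite{CS19,IS21}. We keep two ideas of \cite{CS19}: values may be rounded to logarithmically many levels, and there are only polynomially many monotone sequences of logarithmic length and range. The same ideas give the portfolios of Gupta, Moondra and Singh \cite{GMS23}. Alem\'an Espinosa, Ibrahimpur and Swamy \cite{AIS26} study the packing problems in which the norm is a constraint. The observation that two consecutive Next Fit bins hold more than the capacity of the first is classical \cite{Joh74}.

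\medskip
\noindent{\bf Covering with Doubling Budgets:}
The tree instances of \cite{CLRZ25} are closely related to fire containment on trees. There the natural linear program has integrality gap $\Theta(\log^*n)$ \cite{CC10}. Adjiashvili, Baggio and Zenklusen \cite{ABZ17} obtained a constant factor by LP-guided enumeration, and Blauth, N\"obel and Zenklusen \cite{BNZ25} obtained an asymptotic approximation scheme. From these works and \cite{CLRZ25} we take the plan of enumerating on the smallest budgets and rounding two further ranges of budgets separately. Blauth and Pr\"u{\ss}ner \cite{BP26} guide such an enumeration by a \emph{dual} solution, for non-uniform $k$-center. Lemma~\ref{lem:branch} is a version of that idea for the line.

\medskip
\noindent{\bf Multi-budgeted Optimization:}
If $k$ constraints are added to a polyhedron, every vertex of the result lies on a face of dimension at most $k$ of the original. This is a standard tool; see Grandoni, Ravi, Singh and Zenklusen \cite{GRSZ14}. Lemma~\ref{lem:round} applies it to a product of interval covering polyhedra.

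\section{Preliminaries}

We assume $n\ge2$, and $\log$ has base $2$. A norm $f$ is \emph{symmetric} if it is invariant under permuting coordinates, and \emph{monotone} if $0\le x\le y$ implies $f(x)\le f(y)$. As in \cite{CLRZ25}, algorithms can evaluate $f$ and test membership in $\calF$.

The next lemma turns a comparison of counts into a comparison of norms. It is a case of the majorization principle of Hardy, Littlewood and P\'olya \cite{HLP34}. We prove it by systematic sampling.

\begin{lemma}\label{lem:count}
Let $\bu\ge0$, let $A,B\subseteq\calU$ and let $\lambda\ge1$. Suppose that
\[
|\{e\in A:u_e\ge t\}|\le\lambda\,|\{e\in B:u_e\ge t\}|\qquad\text{for all }t.
\]
Then $f(\bu[A])\le\lambda f(\bu[B])$ for every symmetric monotone norm $f$.
\end{lemma}

\begin{proof}
Sort the values in $A$ as $a_1\ge a_2\ge\cdots$ and those in $B$ as $b_1\ge b_2\ge\cdots$. Taking $t=a_r$ shows that $a_r\le b_{s+1}$ whenever $r>s\lambda$. Choose $\theta$ uniformly from $(0,\lambda]$, and let $A_\theta$ consist of the elements of $A$ of ranks $\lceil\theta+s\lambda\rceil$ for $s=0,1,2,\dots$. The element chosen for $s$ has value at most $b_{s+1}$, so $f(\bu[A_\theta])\le f(\bu[B])$. Each element of $A$ is chosen with probability $1/\lambda$, so $\bu[A]=\lambda\,\mathbb{E}\,\bu[A_\theta]$. The claim follows from convexity.
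\end{proof}

Section~\ref{sec:interval} also uses the following textbook facts \cite{Sch86}.

\begin{lemma}\label{lem:lp}
\begin{enumerate}
\item[(a)] If the ones in each column of a $0/1$ matrix $M$ are consecutive, then all vertices of $\{x\ge0:Mx\ge\mathbf 1\}$ are integral.
\item[(b)] Given a rational system $x\ge0$, $Mx\ge d$, one can find in polynomial time either a vertex of its solution set or a vector $z\ge0$ with $z^\top M\le0$ and $z^\top d>0$. In the first case the vertex can be chosen to minimize any given nonnegative linear cost.
\end{enumerate}
\end{lemma}

\section{A Reduction to Logarithmically Many Budgets}\label{sec:reduction}

In this section we prove the equivalence. We begin with the budgeted problem.

\begin{definition}[Logarithmic Budgeted Optimization (\LB) \cite{CLRZ25}]\label{def:lb}
Let $T=\lceil\log n\rceil$. An instance consists of $(\calU,\calF)$ and disjoint \emph{groups} $S_1,\dots,S_T\subseteq\calU$. A set $D\in\calF$ is \emph{$c$-valid} if $D\subseteq S_1\cup\dots\cup S_T$ and $|D\cap S_i|\le c\,2^i$ for all $i$. An algorithm solves $(c,c_0)$-\LB\ if it returns a $c$-valid set or correctly reports that no $c_0$-valid set exists. We write $c$-\LB\ when $c_0=1$.
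\end{definition}

The condition $D\subseteq S_1\cup\dots\cup S_T$ is not written in the definition in \cite{CLRZ25}, but their proof relies on it. The remark that ends this section explains why it is needed and why it costs nothing.

\begin{theorem}\label{thm:main}
Let $c\ge1$, possibly depending on $n$, and fix $\epsilon>0$.
\begin{enumerate}
\item[(a)] A polynomial-time algorithm for $c$-\LB\ gives a polynomial-time $(3+\epsilon)c$-approximation for \minnorm. In particular, it gives a $4c$-approximation.
\item[(b)] A polynomial-time $c$-approximation for \minnorm\ gives a polynomial-time algorithm for $c'$-\LB, where $c'=\min\{8c^2,\ 11c(2+\ln c)\}$.
\end{enumerate}
Both reductions leave $(\calU,\calF)$ unchanged.
\end{theorem}

Part (a) rests on the following lemma. Given disjoint \emph{classes} $C_0,\dots,C_m\subseteq\calU$, write $L_j=C_0\cup\dots\cup C_j$. A \emph{packing} is a non-decreasing map $g:\{0,\dots,m\}\to\{1,\dots,T\}$. It defines the groups $S_i=\bigcup_{j:g(j)=i}C_j$.

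\begin{lemma}[Next Fit]\label{lem:nextfit}
Let $S^*\in\calF$ be a subset of $L_m$ that meets $C_0$. There is a packing for which $S^*$ is $1$-valid and every $c$-valid set $D$ satisfies
\[
|D\cap L_j|\le 3c\,|S^*\cap L_j|\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Regard $C_j$ as an item of size $|S^*\cap C_j|$ and $S_i$ as a bin of capacity $2^i$. Start at the first bin and place the items in order. As long as the current item does not fit, close the current bin and move to the next. Bin $T$ is never closed, because $2^T\ge n$. So we obtain a packing $g$, and $S^*$ is $1$-valid.

We prove the inequality by induction on $j$. Let $i=g(j)$. If $i=1$, then $|D\cap L_j|\le2c$ and $|S^*\cap L_j|\ge1$. If $i\ge2$, let $L=S_1\cup\dots\cup S_{i-2}$. This set is empty or equals an earlier $L_{j'}$, so the inequality holds for it. The set $L_j\setminus L$ lies inside $S_{i-1}\cup S_i$, so it contains at most $3c\,2^{i-1}$ elements of $D$. It includes bin $i-1$ together with the item that did not fit there, so it contains more than $2^{i-1}$ elements of $S^*$. Adding the bounds for $L$ and $L_j\setminus L$ completes the induction.
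\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $S^*$ be optimal, and let $\delta=\epsilon/6$. A solution of norm zero, if one exists, is found by a single call in which the elements of value zero form $S_T$ and the other groups are empty. Otherwise, try each positive value as the largest value $M$ in $S^*$.

Let $t_j=M/(1+\delta)^j$, and let $m$ be the least index with $t_m\le\delta M/n$. Round each value $v_e\le M$ up to the nearest of $t_0,\dots,t_m$. Call the result $u_e$, and let $C_j=\{e:u_e=t_j\}$. Elements with $v_e>M$ get $u_e=0$ and belong to no class. Run the $c$-\LB\ algorithm for every packing of these classes, and output the set of least norm found. There are $\binom{m+T}{T-1}\le2^{m+T}$ packings. This is polynomial, since $m=O(\log n)$ for fixed $\delta$.

Consider the correct $M$. On $L_m$ we have $v_e\le u_e\le(1+\delta)v_e+\delta M/n$. By the triangle inequality,
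\[
f(\bu[S^*])\le(1+\delta)f(\bv[S^*])+\delta f(M,0,\dots,0)\le(1+2\delta)f(\bv[S^*]).
\]
For the packing of Lemma~\ref{lem:nextfit}, the algorithm must return a $c$-valid set $D$. The nonempty sets of the form $\{e\in L_m:u_e\ge t\}$ are among the $L_j$. Hence Lemma~\ref{lem:count} applies with $\lambda=3c$, and
\[
f(\bv[D])\le f(\bu[D])\le3c\,f(\bu[S^*])\le(3+\epsilon)c\,f(\bv[S^*]).
\]

(b) For an exponent $p\in(1,2]$, let $\beta=2^{1/p}p/(p-1)$ and
\[
f(x)=\max_{\emptyset\ne A\subseteq\calU}\ \frac{\sum_{e\in A}|x_e|}{|A|^{1-1/p}}.
\]
This is a symmetric monotone norm, and it can be evaluated by sorting. Give the elements of $S_i$ the value $2^{-i/p}$, and those in no group the value $2c\beta$.

Suppose that $D^*$ is $1$-valid. If its $r$-th largest element lies in $S_i$, then $r\le2^{i+1}-2$, so this element has value less than $(2/r)^{1/p}$. Any $k$ entries of $\bv[D^*]$ therefore sum to at most $\int_0^k(2/s)^{1/p}\,ds=\beta k^{1-1/p}$. Thus $f(\bv[D^*])\le\beta$, and the approximation algorithm returns a set $D$ with $f(\bv[D])\le c\beta$. Taking $A$ to be a singleton shows that $D$ contains only grouped elements. Taking $A=D\cap S_i$ gives
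\[
\frac{|D\cap S_i|}{2^i}\le(c\beta)^p=2\Bigl(\frac{cp}{p-1}\Bigr)^p.
\]
For $p=2$ the right side is $8c^2$. For $p=1+1/\ell$ with $\ell=1+\lfloor\ln c\rfloor$, it is
\[
2c(\ell+1)\cdot c^{1/\ell}\cdot(\ell+1)^{1/\ell}\le 2c(2+\ln c)\cdot\exp(1)\cdot2\le11c(2+\ln c).
\]
Use the better exponent. If the algorithm does not return a $c'$-valid set, then no $1$-valid set exists.\footnote{The inequality $r\le2^{i+1}-2$ leaves a spare factor $(1+2/n)^{1/p}$. This absorbs the error from rounding the powers in the construction to $O(\log n)$ significant bits.}
\end{proof}

\noindent{\bf Other Consequences:}
The proof of (a) uses only the counts $|D\cap S_i|$ and the fact that $D$ consists of grouped elements. So $D$ may come from a different family than $S^*$, and we also obtain Theorem~D.1 of \cite{CLRZ25} with factor $(3+\epsilon)c$. Combined with their \LB\ algorithms, this lowers their factor for knapsack cover in constant dimension from $4+\epsilon$ to $3+\epsilon$, and their factor for nearly perfect matching from $8+\epsilon$ to $6+\epsilon$.

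\medskip
\noindent{\bf Remark (Elements in No Group):}
The proof in \cite{CLRZ25} leaves the elements that are too large out of all groups, and then treats them as absent from the output. Definition~\ref{def:lb} makes this explicit. Suppose instead that such elements could be used freely. They can then be moved to $S_T$, whose budget never binds, so (b) is unaffected. Part (a) also remains true for every problem closed under deleting elements, such as the covering, path and matching problems of \cite{CLRZ25}, with $c$ non-decreasing in $n$. We delete the ungrouped elements before each call. If $T$ decreases, we merge the groups from the new $T$ onward, none of whose budgets can bind.

With free elements and no deletion, (a) would imply $\mathrm P=\mathrm{NP}$. Let $\calF$ consist of the satisfying assignments of a formula, viewed as sets of literals, and one further singleton $\{z\}$. Then $\{z\}$ meets the budgets for every choice of groups. However, if $v_z=1$ and all other values are zero, any approximation for \minnorm\ decides satisfiability.

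\section{The Interval Cover Problem}\label{sec:interval}

In this section we solve \LB\ for the following problem.

\begin{definition}[Interval Cover]
The ground set $\calU$ consists of $n$ intervals on the real line. A subset is feasible if its union contains a given target interval $\Gamma$.
\end{definition}

Let $P\subseteq\Gamma$ consist of all endpoints that lie in $\Gamma$ and one point from each gap of $\Gamma$ between endpoints. Covering $\Gamma$ is the same as covering the $O(n)$ points of $P$. We discard ungrouped intervals. A \emph{fractional cover} of $Q\subseteq P$ is a vector $x\ge0$ with $\sum_{I\ni q}x_I\ge1$ for all $q\in Q$, and we write $x(S_i)=\sum_{I\in S_i}x_I$.

Fix a rational $\eta\in(0,1]$. Let $b_i=c_02^i$ and $h=\lceil\log(4T^2/\eta^2)\rceil$. A group is \emph{large} if $b_i\ge4T^2/\eta^2$; at most $h$ groups are not large. Such a group is \emph{medium} if $b_i\ge4h^2/\eta^2$, and \emph{tiny} otherwise. Since the budgets double, those of the tiny groups sum to at most
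\[
K=\lceil8h^2/\eta^2\rceil=O((\log\log n)^2).
\]
We first choose the tiny intervals by enumeration, so that the remaining points have a good fractional cover. We then round that cover.

\subsection{Partial Enumeration for the Tiny Groups}

Let $\mathrm{LP}(Q)$ ask for a fractional cover of $Q$ by medium and large intervals with $x(S_i)\le(1+\eta)b_i$ for each of these groups. When it is infeasible, its dual locates a tiny interval of every valid solution.

\begin{lemma}\label{lem:branch}
Let $r=\lceil2K/\eta\rceil$. If $\mathrm{LP}(Q)$ is infeasible, we can find in polynomial time at most $r$ points of $Q$ such that every $c_0$-valid set has a tiny interval containing one of them.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:lp}(b) gives a measure $\nu$ on $Q$ and numbers $w_i\ge0$, one for each medium or large group, with
\[
\nu(I\cap Q)\le w_i\quad\text{for }I\in S_i,\qquad\qquad\nu(Q)>(1+\eta)\sum_iw_ib_i.
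\]
Scale so that $\nu(Q)=1$. For $s=1,\dots,r$, take the leftmost point of $Q$ at which the cumulative measure reaches $s/r$. Every interval of measure at least $1/r$ contains one of these points.

The medium and large intervals of a $c_0$-valid set cover measure at most $\sum_iw_ib_i<1/(1+\eta)\le1-\eta/2$. Its tiny intervals cover the rest, and there are at most $K$ of them. So one of them has measure more than $\eta/(2K)\ge1/r$.
\end{proof}

\subsection{A Rounding Algorithm for the Other Groups}

We cut the line into cheap blocks and cover each block separately. A vertex solution is then integral on almost every block.

\begin{lemma}\label{lem:round}
Let $x$ be a fractional cover of $Q$ that uses at most $k$ groups. Suppose that $b_i\ge4k^2/\eta^2$ and $x(S_i)\le(2+2\eta)b_i$ for each of them. Then we can cover $Q$ in polynomial time using only these groups, with at most $(2+5\eta)b_i$ intervals from each $S_i$.
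\end{lemma}

\begin{proof}
Consider only the intervals of these groups that meet $Q$, viewed as sets of consecutive points of $Q$. Give each interval of $S_i$ the cost $1/b_i$, which is at most $\eta/k$. Then $x$ costs at most $4k$, so Lemma~\ref{lem:lp} yields an integral cover $H$ of cost at most $4k$. Sort $H$ by leftmost point and cut it into runs $H_1,\dots,H_N$, ending a run as soon as its cost reaches $\eta/k$. Each run costs at most $2\eta/k$, and $N-1\le4k^2/\eta\le\eta b_i$. Let $Q_t$ be the set of points covered by $H_t$ and by no earlier run. Because of the sorting, $Q_1,\dots,Q_N$ are consecutive blocks of $Q$ from left to right.

Consider the following system in the vectors $y^1,\dots,y^N$:
\begin{equation}\label{eq:blocks}
y^t\text{ is a fractional cover of }Q_t\ \text{ for all }t,\qquad
\sum_ty^t(S_i)\le(2+3\eta)b_i\ \text{ for all }i.
\end{equation}
It is feasible. Let $y^t$ agree with $x$ on the intervals that start in $Q_t$. From the intervals that start earlier, add the unit of $x$-mass that reaches farthest to the right, or all their mass if it is less than one. A point of $Q_t$ then receives from the earlier intervals either a full unit or everything it received under $x$, so it is covered. The added mass totals at most $N-1\le\eta b_i$.

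Take a vertex of \eqref{eq:blocks}. For all but at most $k$ indices $t$, the vector $y^t$ is a vertex of the polyhedron of fractional covers of $Q_t$. Otherwise, $k+1$ of the vectors $y^t$ could each be moved both ways along some direction inside their own polyhedra. A nontrivial combination of these moves would preserve the $k$ budget sums, which is impossible at a vertex.

If $y^t$ is a vertex, it is integral by Lemma~\ref{lem:lp}(a), and we cover $Q_t$ by its support. Otherwise we cover $Q_t$ by $H_t$. The supports contain at most $(2+3\eta)b_i$ intervals of $S_i$. The runs used cost at most $2\eta$ in total, so they contain at most $2\eta b_i$ more.
\end{proof}

Together, the two lemmas give the result of this section.

\begin{theorem}\label{thm:interval}
For fixed $\eta\in(0,1]$ and every $c_0\ge1$, there is a deterministic polynomial-time algorithm for $((2+5\eta)c_0,\,c_0)$-\LB\ on interval cover. Hence \minnorm\ on interval cover has a polynomial-time $(6+\epsilon)$-approximation for every fixed $\epsilon>0$.
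\end{theorem}

\begin{proof}
We build a search tree of depth at most $K$. Each node holds a set $R$ of tiny intervals, and $R=\emptyset$ at the root. Let $Q$ be the set of points of $P$ that $R$ does not cover. If $\mathrm{LP}(Q)$ is infeasible and the depth is less than $K$, create a child for each point $q$ from Lemma~\ref{lem:branch} and each tiny group $S_i$ that has an interval containing $q$. Among the intervals of $S_i$ containing $q$, the child adds to $R$ one that covers the leftmost point of $P$ possible and one that covers the rightmost. There are at most $K$ tiny groups, so the tree has $(rK)^{O(K)}=n^{o(1)}$ nodes.

Suppose that $D^*$ is $c_0$-valid. As long as $\mathrm{LP}(Q)$ is infeasible, Lemma~\ref{lem:branch} provides a child $(q,i)$ with $q\in I$ for some tiny interval $I\in D^*\cap S_i$. Follow that child. The two added intervals cover $I\cap P$, so $I$ is never used again. Hence group $i$ is used at most $b_i$ times, and there are at most $K$ steps. We arrive at a node where $\mathrm{LP}(Q)$ is feasible and $|R\cap S_i|\le2b_i$ for all $i$. If the tree has no such node, we report that no $c_0$-valid set exists.

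Otherwise, take any such node and a solution $x$ of its program. Each point of $Q$ receives at least $1/2$ from the large intervals or at least $1/2$ from the medium ones. Split $Q$ accordingly. Apply Lemma~\ref{lem:round} with $k=T$ to the large part of $2x$, and with $k=h$ to the medium part of $2x$. The two covers and $R$ use disjoint sets of groups, so their union is $(2+5\eta)c_0$-valid.

The second claim follows from Theorem~\ref{thm:main}(a), with $c_0=1$ and $\eta$ small.
\end{proof}

\section{Concluding Remarks}

Packing value classes by Next Fit reduces norm minimization to doubling budgets at a loss of $(3+\epsilon)c$. The pairing of bins is needed because a class cannot be split, and we do not know whether a comparably short reduction achieves $(2+\epsilon)c$. We also do not know whether the factor $\log c$ can be removed from the converse. Finally, Section~\ref{sec:interval} relies on the fact that covers of adjacent blocks can always be joined. Paths and matchings lack this property, so the questions of \cite{CLRZ25} about constant factor approximations for them are not settled by our arguments.

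\end{document}
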